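# Optimal gate time for robust quantum computing on qubit arrays with unknown long-range fixed coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an array of qubits with permanent ZZ couplings can run any layer of gates to any accuracy, in a time independent of the number of qubits, even when the couplings are long-ranged and unknown. Only an upper envelope for the couplings is needed, together with a lower bound on those used for two-qubit gates. Detunings and drive strengths may be uncertain over any fixed ranges. For couplings bounded by $r^{-\nu}$ in $D<\nu$ dimensions, a local error $\varepsilon$ is reached in time $\varepsilon^{-D/(\nu-D)-\gamma}$ for any $\gamma>0$, with a drive amplitude polylogarithmic in $1/\varepsilon$. We prove that no pulse sequence of such amplitude achieves a smaller exponent. The construction rests on a recursion that undoes a pulse on the whole array using only imperfect pulses of finite duration.

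## Introduction

Fixed couplers simplify quantum hardware, but their interactions must be cancelled whenever they are not wanted. Le, Cykiert and Ginossar [1] showed how to do this on a honeycomb array with nearest-neighbour ZZ coupling. Driving a suitable subarray splits the Hamiltonian into commuting few-qubit blocks. Numerical optimisation of each block then gives fidelities near 99.99% at 1% uncertainty in couplings and drive strengths. Later work treated other lattices and spin qubits [2,3], and used tensor networks to suppress unknown nearest-neighbour crosstalk on chains of 50 qubits [4].

The block decomposition fails once two driven qubits in different blocks are coupled. This is unavoidable with dipolar, van der Waals or parasitic long-range interactions. Sign-matrix sequences refocus arbitrary networks, with a length that grows with the number of qubits or colours [5,6]. Robust versions treat pulse imperfections at first order [7,8], and Ref. [7] also bounds the error from a range cutoff in one dimension. Concatenated gates [9] and the product formulas of Kim and Marvian [10] reach any order with finite pulses. Their bounds involve the norm of the whole Hamiltonian, and the time reversal in Ref. [10] takes exponentially many pulses in the number of qubits. To our knowledge, the time needed to reach a given accuracy on a large long-range array has not been determined.

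Here we determine its exponent. Relative to Ref. [1], we allow any geometry, couplings of unlimited range and unknown sign, detunings on all qubits, and any target accuracy. All statements are proved analytically.

We first state the scheme and its cost, then the matching lower bound, and then discuss the limitations. The proofs are in the Method section.

## Results

We consider $N$ qubits in the frame of their drives. In the rotating wave approximation,

$$
H(t)=H_0+\frac12\sum_j\alpha_j\big[\Omega^x_j(t)X_j+\Omega^y_j(t)Y_j\big],\qquad
H_0=\frac12\sum_j\delta_jZ_j+\sum_{j<k}J_{jk}Z_jZ_k .
$$

The drive amplitude is limited by $(\Omega_j^x)^2+(\Omega_j^y)^2\le\Omega^2$. The parameters are static and unknown, subject to

$$
|J_{jk}|\le W_{jk},\qquad \sum_kW_{jk}^{\,p}\le J^p,\qquad |\delta_j|\le J,\qquad \alpha_-\le\alpha_j\le\alpha_+ . \tag{1}
$$

Here $W_{jk}=W_{kj}$ is a known envelope, $0<p<1$, and $0<\alpha_-\le1\le\alpha_+$.

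A *layer* $V$ is a product of arbitrary one- and two-qubit gates on disjoint qubits. Each pair that receives a two-qubit gate must be known to have $J_{jk}\ge J_->0$. A device that meets these conditions is *admissible*. The *local error* of a propagator $U$ is

$$
e(U,V)=\max_O\|U^\dagger OU-V^\dagger OV\|,
$$

where $O$ ranges over one-qubit observables of operator norm at most one.

### Applying gates without calibration

**Theorem 1.** Fix $p$, $\alpha_\pm$, $J_-/J$ and $\gamma>0$. There is a constant $C$ with the following property. For every $N$, envelope, layer $V$ and $0<\varepsilon\le1/2$, there is a pulse sequence with amplitude and duration

$$
\Omega\le CJ\log^{2/p}(1/\varepsilon),\qquad T\le CJ^{-1}\varepsilon^{-\frac{p}{1-p}-\gamma},
$$

such that $e(U,V)\le\varepsilon$ on every admissible device.

The main step is to undo a short pulse on the whole array. We measure an error by the sum of the $p$-th powers of the Pauli coefficients acting on a qubit. Repeating the error in $L$ Pauli frames multiplies each surviving coefficient by $L$. The frames can be chosen so that, at every qubit, only a fraction $1/L$ of the sum survives. The sum therefore changes by the factor $L^{p-1}<1$. Iterating until the duration is $T$ leaves an error of about $T^{1-1/p}$. The frame changes are themselves imperfect, and we arrange for their errors to be removed in the same recursion.

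Once pulses can be undone, a product formula subtracts $H_0$ from a driven evolution, and composite pulses remove the unknown $\alpha_j$. Echoes then restore the commuting blocks of Ref. [1]. Within each block, a composite pulse selects the intended partner and discards the weaker couplings.

### Minimum gate time

**Theorem 2.** Let a pulse sequence have amplitude at most $\Omega$ and duration $T>0$. Suppose there are $M=400\lceil20\,\Omega T\rceil$ qubits with $W_{jk}\ge W$ for all pairs among them. Then, for any layer $V$ of one-qubit gates, some admissible device has

$$
e(U,V)\ge\tfrac18\min\{WT,\tfrac15\}.
$$

Consider a cubic array in $D$ dimensions with $W_{jk}=J_0|j-k|^{-\nu}$ and $\nu>D$. Take the Hadamard layer and $\varepsilon<1/40$. Each $Z_j$ must move by more than one in norm, so $\Omega T\ge1$. If $N\ge M$, a subcube provides $M$ qubits with $W\ge cJ_0(\Omega T)^{-\nu/D}$. Theorem 2 then gives

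$$
\Omega T\ \ge\ c\,\min\Big\{N,\ \big(J_0/\Omega\varepsilon\big)^{D/(\nu-D)}\Big\}. \tag{2}
$$

The same envelope satisfies Eq. (1) for every $p>D/\nu$. For large arrays and polylogarithmic amplitude, the optimal time for a worst-case layer is therefore

$$
T=J_0^{-1}\,\varepsilon^{-D/(\nu-D)+o(1)} .
$$

Letting $\nu$ decrease to $D/p$ shows that the exponent in Theorem 1 is optimal for every $p$.

| Interaction | $D=1$ | $D=2$ | $D=3$ |
|---|---|---|---|
| Dipolar, $\nu=3$ | 1/2 | 2 | not covered |
| van der Waals, $\nu=6$ | 1/5 | 1/2 | 1 |

*Table I. Optimal exponent of $1/\varepsilon$ in the gate time.*

Theorem 2 uses devices on which most couplings vanish. A polynomial cost persists even when the rest of the device is strongly coupled and perfectly known. Write $F(U,V)=|2^{-N}\mathrm{tr}\,V^\dagger U|^2$ for the fidelity used in Ref. [1].

**Proposition 3.** Fix any device and pulse sequence, and let $\Omega'=\alpha_+\Omega$. Among any $M$ qubits with $1\le\Omega'T\le M/8$, there is one coupling such that changing it by at most $W$ gives a propagator $U'$ with

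$$
1-F(U,U')\ge\min\{W^2T/32\Omega',\ (16\,\Omega'T)^{-2}\}.
$$

### Implementing quantum circuits

A circuit is run layer by layer, and the local error controls the fidelity of the whole array. Expand $UV^\dagger=\sum_Pa_PP$ in Pauli strings. Its commutators with $X_j,Y_j,Z_j$ have norm at most $\varepsilon$, so $\sum_{P_j\ne I}|a_P|^2\le3\varepsilon^2/8$. Hence $1-F\le3N\varepsilon^2/8$ for one layer. By the triangle inequality for the normalised Frobenius distance up to phase, a circuit of depth $d$ has $1-F\le Nd^2\varepsilon^2$.

## Discussion

Unknown interaction tails do not prevent scalable control with fixed couplers, but they make accuracy polynomially expensive. On a lattice with finite-range or exponentially decaying couplings, Eq. (1) holds for every $p>0$, and the time is below any power of $1/\varepsilon$. This includes the honeycomb and square arrays of Ref. [1], with all unused couplings completely uncertain.

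The result is asymptotic. We have not optimised the constants, and we do not claim shorter pulses than Ref. [1] at its operating point. The frames come from a finite minimisation that depends only on the envelope and the fixed constants, but we have not bounded its classical cost. Two questions remain open. One is whether the logarithmic growth of $\Omega$ can be removed. The other is whether known nonzero couplings can lower the exponent, although Proposition 3 rules out superpolynomial decay of the infidelity.

## Method

In proving Theorem 1 we set $J=1$, so that $\sum_kW_{jk}\le1$. Global phases are ignored. Constants depend only on $p,\gamma,\alpha_\pm$ and $J_-$.

We use Suzuki's product formulas [11,12]. For each even $q$, the order-$q$ formula for $e^{-it\sum A_i}$ is a product of factors $e^{-ictA_i}$ with $|c|\le1$. Each $A_i$ occurs $O_q(1)$ times, and the error is $O_q((t\sum\|A_i\|)^{q+1})$.

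### Measuring errors

Let $P$ range over non-identity Pauli strings. Write $|P|$ for the weight, and $j\in P$ if $P$ acts on qubit $j$. A *majorant* is a function $w(P)\ge0$ that does not depend on the device. Define

$$
\|w\|_\kappa=\max_j\sum_{P\ni j}w(P)^pe^{\kappa|P|}.
$$

This quantity is subadditive, $\|cw\|_\kappa=c^p\|w\|_\kappa$, and $\sum_{P\ni j}w(P)\le\|w\|_0^{1/p}$.

Write $R\prec w$ if $R$ is generated over $s\in[0,1]$ by some $E(s)=\sum_Pc_P(s)P$ with $\int|c_P|\,ds\le w(P)$. Majorants add under products. They are unchanged by inversion and by Pauli conjugation.

The first lemma adapts weighted local norms [13] and the tree bound of cluster expansions [14] to $p<1$.

**Lemma 1.** There is a majorant $u\star w$, increasing in $u$ and linear in $w$, such that the following holds. If $U\prec u$ and the Pauli coefficients of $A$ are bounded by $w$, then those of $UAU^\dagger-A$ are bounded by $u\star w$. If $0<\lambda\le\min(1,\kappa)$ and $\|u\|_\kappa\le\lambda/8$, then

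$$
\|u\star w\|_{\kappa-\lambda}\le16\,\|u\|_\kappa\|w\|_\kappa/\lambda .
$$

*Proof.* Expand $UAU^\dagger$ in time-ordered nested commutators. Consider the terms with a string $P_0$ from $A$ and $n_P$ copies of each $P$ from the generator. They vanish unless these strings form a connected set under overlap of supports. All orderings are proportional to the same product string $Q$, and their total coefficient is at most

$$
w(P_0)\prod_P\frac{(2u(P))^{n_P}}{n_P!}.
$$

Define $(u\star w)(Q)$ as the sum of these numbers over connected choices with $\sum n_P\ge1$ and product $Q$.

Take $p$-th powers term by term, and sum over multiplicities using $\sum_{n\ge1}(2u)^{pn}\le4u^p$. What remains is a sum over connected sets of *letters*, consisting of one $w$-letter and at least one $u$-letter. Their weights are $w(P)^pe^{(\kappa-\lambda)|P|}$ and $4u(P)^pe^{(\kappa-\lambda)|P|}$.

Multiply the $w$-weights by $\lambda/(2\|w\|_\kappa)$ and the $u$-weights by $\lambda/(8\|u\|_\kappa)\ge1$. The new weights $x$ satisfy $\sum_{P\ni j}x(P)e^{\lambda|P|}\le\lambda$.

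Let $\mathcal Z_P$ be the total weight of trees of letters hanging from $P$. Induction on the depth gives

$$
\mathcal Z_P\le\exp\Big(\sum_{P'\text{ meets }P}x(P')e^{\lambda|P'|}\Big)\le e^{\lambda|P|}.
$$

Every connected set touching $j$ has a spanning tree rooted at a letter containing $j$. These sets therefore have total weight at most $\lambda$. Undoing the rescaling proves the bound. ∎

In particular, $U\prec u$ and $R\prec w$ imply $URU^\dagger\prec w+u\star w$. The next lemma uses the local minimality argument of Lovász [15].

**Lemma 2.** For any $w$, $\kappa$ and $b$, there are Pauli strings $g_1,\dots,g_b$ such that $\|w^g\|_\kappa\le2^{-b}\|w\|_\kappa$. Here $w^g$ is the restriction of $w$ to strings that commute with every $g_i$.

*Proof.* Choose the $g_i$ to minimise $\sum_Pw^g(P)^pe^{\kappa|P|}$. Now resample their entries at one qubit $j$ uniformly. Terms with $j\notin P$ are unchanged, and each term with $j\in P$ survives with probability $2^{-b}$. The minimum is at most this average, which is the claimed bound at $j$. ∎

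### Composite rotations

Let $r_\phi(\theta)=\exp[-i\theta(X\cos\phi+Y\sin\phi)/2]$. The following is a quantitative form of Fourier synthesis [16].

**Lemma 3.** Fix $0<x_-\le x_+$ and $\gamma>0$. For $|\theta|\le2\pi$ and $0<\eta\le1$, there is a product of $O(\eta^{-\gamma})$ rotations $r_\phi(xt)$ that lies within $\eta$ of $\exp[-i\theta\,\mathrm{sgn}(x)Y/2]$ whenever $x_-\le|x|\le x_+$. The phases $\phi$ and the parameters $t\in[0,1]$ do not depend on $x$.

*Proof.* Extend $1/|x|$ from this set to a smooth even periodic function $\sum_ma_m\cos m\omega x$. The coefficients decay faster than any power, so truncation at $m=O(\eta^{-\gamma/3})$ suffices. Put

$$
A_m^\pm=r_0(\pm m\omega x)\,Y\,r_0(\mp m\omega x),\qquad A_m^++A_m^-=2\cos(m\omega x)\,Y.
$$

The target generator is approximated by $\sum_{m,\pm}\theta a_mxA^\pm_m/4$, and the sum of the norms of these terms is bounded. The exponential of one term takes $O(m+1)$ rotations. A Suzuki formula of order $q\ge3/\gamma$ needs $O(\eta^{-\gamma/3})$ steps. ∎

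Shifting all phases changes the rotation axis. Three Euler rotations then give any one-qubit gate. With $x=\alpha_j$, all qubits can follow a common schedule, padded with zero angles. Thus any one-qubit layer is, to accuracy $O(\eta)$ on each qubit, a product of $O(\eta^{-\gamma})$ factors $e^{-iH_d}$ with

$$
H_d=\tfrac12\sum_j\alpha_jt_j(X_j\cos\phi_j+Y_j\sin\phi_j),\qquad0\le t_j\le1. \tag{3}
$$

### Undoing a pulse

Fix a short time $\tau\le1$. Let $u(P)=\tau W_{jk}$ for strings with support $\{j,k\}$, let $u(P)=c_1\tau$ for one-qubit strings, and let $u=0$ otherwise. Then $\|u\|_2\le C\tau^p$.

Call a pulse *elementary* if it lasts at most $\tau$ and, on every admissible device, its propagator is $gR$ with $g$ a fixed Pauli string and $R\prec u$. For a sufficiently large constant $c_1$, there are two kinds.

* The evolutions $e^{-itH_0}$ and $e^{-it(H_0+H_d)}$ with $0\le t\le\tau$ are elementary, with $g=I$.
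* Every Pauli string $g$ has an elementary pulse if $\Omega=C\tau^{-2}$. Use Lemma 3 with $\eta=\tau$ and $\gamma=1$, and run the $O(1/\tau)$ rotations in time $\tau$. In the interaction picture of the drives, each $Z_j$ remains a one-qubit operator of norm one. Hence $u$ bounds both the effect of $H_0$ and the residual rotation error.

**Lemma 4.** Let $0<\zeta\le1/2$ and $\tau=c\log^{-1/p}(1/\zeta)$, with $c$ sufficiently small. There is a majorant $w$ with $\|w\|_1\le\zeta^p$ such that every elementary pulse $B$ has an *undoing sequence* $B^-$ with $B^-B\prec w$. This sequence consists of $O(\zeta^{-p/(1-p)-\gamma})$ elementary pulses.

*Proof.* We use concatenation [17] and invert by omitting one pulse from an echo [18]. As in Eulerian decoupling [19], the error of every frame change is made to occur in every frame.

Fix a large constant $b$, and put $L=2^b$ and $m=L(b+1)$. We perform $K$ rounds, with $\kappa_k=2-k/K$. After round $k$, every elementary $B$ will have a sequence $B^-$ with $B^-B\prec w_k$, where $w_k$ does not depend on $B$. Initially, take $B^-$ to be the elementary pulse for the Pauli string of $B$. Then $w_0=2u$.

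*The sequence.* Choose $g_1,\dots,g_b$ by Lemma 2 for $w_k$ and $\kappa_k$. Let $G_i$ be their elementary pulses. Put $R_i=G_i^-G_i$ and $R_0=B^-B$, all of which satisfy $R\prec w_k$. For $n=0,\dots,b$ define

$$
\mathcal T_n=\Big(\prod_{i=n+1}^bR_i\Big)\Big(\prod_{i=1}^nG_i^-\,\mathcal T_{i-1}\,G_i\Big)R_0 . \tag{4}
$$

Substitute $G_i^-=R_iG_i^\dagger$. By induction on $n$, $\mathcal T_n$ is a product of factors $G_S^\dagger R_iG_S$, one for each $S\subseteq\{1,\dots,n\}$ and each $i=0,\dots,b$. Here $G_S$ is an ordered product of the $G_l$ with $l\in S$.

Thus $\mathcal T_b$ has $m$ factors, and the pulse count grows by at most a factor $m$. Its first pulse is $B$. Deleting that pulse defines the new $B^-$.

*The error.* Write $G_S=g_SQ_S$, where $g_S$ is a Pauli string and $Q_S\prec bu$. Let $E_i(s)$ generate $R_i$, and generate all $m$ factors simultaneously over $s\in[0,1]$. The generator of $\mathcal T_b$ is then the sum of the operators $g_SE_i(s)g_S$, each conjugated by $Q_S^\dagger$ and by the factors to its left.

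Each factor has majorant $w_k+2bu$. Each conjugating unitary therefore has majorant $v=m(w_k+2bu)$. Also, $\sum_Sg_SPg_S$ equals $LP$ if $P$ commutes with all the $g_i$, and vanishes otherwise. Lemma 1 gives

$$
\mathcal T_b\prec w_{k+1}:=m\,(w_k^g+v\star w_k).
$$

Suppose inductively that $\|w_k\|_{\kappa_k}\le\|w_0\|_2\le1$. Then $\|v\|_{\kappa_k}\le C_b\tau^p$. For $K=O(\log(1/\zeta))$ and small $c$, this is at most $1/(16KL)$. Lemmas 1 and 2, with $\lambda=1/K$, give

$$
\|w_{k+1}\|_{\kappa_{k+1}}\le\rho\,\|w_k\|_{\kappa_k},\qquad\rho=2m^p/L=2(b+1)^pL^{p-1}.
$$

For large $b$ we have $\rho<1$, which closes the induction.

Take $K=\lceil p\log(1/\zeta)/\log(1/\rho)\rceil$. Then $\|w_K\|_1\le\zeta^p$, and the pulse count is at most $2m^K$. Since $\log m/\log(1/\rho)\to1/(1-p)$ as $b\to\infty$, a sufficiently large $b$ gives the stated count. ∎

### One-qubit gates

Let $d_k(O)$ be the maximum of $\|[s,O]\|$ over unitaries $s$ on qubit $k$, and put $\Lambda(O)=\sum_kd_k(O)$. Write $U\approx_\eta V$ if

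$$
\|U^\dagger OU-V^\dagger OV\|\le\eta\,\Lambda(O)\quad\text{for all }O.
$$

Since $\|[P,O]\|\le\sum_{k\in P}d_k(O)$, the relation $R\prec w$ implies $R\approx_\eta I$ with $\eta=\|w\|_0^{1/p}$. If $U_i\approx_{\eta_i}V_i$, telescoping bounds the error of their product on $O$ by

$$
\sum_i\eta_i\,\Lambda(V_{>i}^\dagger OV_{>i}), \tag{5}
$$

where $V_{>i}$ is the product of the later ideal steps. One-qubit layers preserve $\Lambda$, so their errors simply add.

Take $\gamma$ small and fix $\eta=\varepsilon^{2/(1-p)}$. Constants hidden in an exponent $O(\gamma)$ depend only on $p$. Below we choose $\zeta=\varepsilon^{1+O(\gamma)}$, so $1/\tau$ is polylogarithmic in $1/\varepsilon$.

We implement $e^{-iH_d}$ by a product formula that includes backward evolution, as in Ref. [10]. Let $\mathcal S(t)$ be the Suzuki formula of order $q\ge1/\gamma$ for $(H_0+H_d)+(-H_0)$, with $m_q$ factors. For $t\le\tau$, each factor is an elementary pulse or the inverse of one.

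Replace the inverses by undoing sequences. Moving their errors to the left gives $R\,\mathcal S(t)$ with $R\prec m_q(w+(m_qu)\star w)$. By Lemma 1 with $\kappa=\lambda=1$, we have $R\approx_{C\zeta}I$ when $c$ is small.

To bound the error of the formula itself, let $E(t)=\sum_nt^nE_n$ be the generator of $\mathcal S(t)e^{itH_d}$. The order condition gives $E_n=0$ for $n<q$. This generator is a sum of $m_q+1$ Hamiltonians, each conjugated by the factors to its left. The estimate in Lemma 1 holds term by term in the Dyson series. Therefore, with $u'=(m_q+1)u$, the Pauli coefficients satisfy

$$
\sum_n\tau^{n+1}|E_n(P)|\le(u'+u'\star u')(P).
$$

For small $c$, this majorant has $\|\cdot\|_0\le1$. It follows that $\mathcal S(t)\approx_{(t/\tau)^{q+1}}e^{-itH_d}$.

Take $t=1/n$ with $n=\lceil\tau^{-2}\eta^{-1/q}\rceil$, and repeat $n$ times. This implements $e^{-iH_d}$ with error at most $\eta+Cn\zeta$. By Eq. (3), any one-qubit layer can now be implemented in the sense of $\approx_{\eta_1}$, where

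$$
\eta_1=C\varepsilon^{-O(\gamma)}(\eta+\zeta). \tag{6}
$$

It takes $C\varepsilon^{-O(\gamma)}$ elementary pulses and undoing sequences.

### Two-qubit gates

Any two-qubit gate is a product of three CNOT gates and one-qubit gates [20]. It therefore suffices to implement $e^{-i\pi Z_jZ_{j'}/4}$ on disjoint pairs $(j,j')$.

*Restoring commuting blocks.* Give two pairs the mutual weight $W_{jk'}+W_{kj'}$. The total weight at any pair is at most 2. Split the pairs into $\lceil4/J_-\rceil$ classes so as to minimise the weight within classes. By minimality, each pair has weight at most $J_-/2$ within its own class. We treat the classes one after another.

For one class, let $A$ contain the qubits $j$ and $A'$ their partners $j'$. For $j\in A$ put $h_j=\sum_{k\in A'}J_{jk}Z_k$. Then

$$
J_-/2\le|h_j|\le1,\qquad\mathrm{sgn}\,h_j=Z_{j'}.
$$

With $X_A=\prod_{j\in A}X_j$, we have

$$
H_\times:=\sum_{j\in A}Z_jh_j=\tfrac14\big[H_0-X_AH_0X_A-X_{A'}H_0X_{A'}+X_{A\cup A'}H_0X_{A\cup A'}\big].
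$$

The four terms commute. For $t\le1$, the evolution $e^{-itH_\times/2}$ therefore takes $O(1)$ one-qubit layers, together with $O(1/\tau)$ elementary pulses and undoing sequences.

The ideal partial products are Pauli strings times diagonal evolutions. A diagonal evolution obeying Eq. (1) for time $t$ increases $\Lambda$ by at most a factor $1+5t$. Indeed, it conjugates an operator on qubit $k$ only by the evolution $V_k$ under the terms containing $Z_k$, and

$$
\|[V_k,O]\|\le t\Big[\tfrac12d_k(O)+\sum_lW_{kl}\big(d_k(O)+d_l(O)\big)\Big].
$$

By Eq. (5), $e^{-itH_\times/2}$ is implemented with an error of the form (6).

*Selecting the partner.* Conjugating by one-qubit layers gives $r_\phi(h_jt)$ on all $j\in A$ at once. Apply Lemma 3 with $x=h_j$, and rotate its axis from $Y$ to $Z$. This gives an ideal sequence of $n=O(\eta^{-\gamma})$ steps that is within $\eta$ of $e^{-i\pi Z_jZ_{j'}/4}$ on each block.

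Any final segment of this sequence has the form $\mathcal V=\prod_{j\in A}U(h_j)$, with $U(h_j)$ acting on qubit $j$. The $2\times2$ matrix $U(x)$ obeys $\|U'\|\le n$ and $\|U''\|\le n^2$. We claim that $\Lambda(\mathcal V^\dagger\sigma\mathcal V)\le14n^2$ for every one-qubit Pauli operator $\sigma$.

* For $\sigma$ on $j\in A$, the evolved operator is $U(h_j)^\dagger\sigma U(h_j)$. It has $d_j\le2$, and $d_l\le4nW_{jl}$ for $l\in A'$.
* For $\sigma=X_k$ or $Y_k$ with $k\in A'$, it is $\sigma\prod_jM_j$. Here $M_j=U(h_j^{(k)})^\dagger U(h_j)$, and $h_j^{(k)}$ has the sign of $Z_k$ reversed. First and mixed second differences give $d_j(M_j)\le4nW_{jk}$, and $d_l(M_j)\le8n^2W_{jk}W_{jl}$ for $l\in A'\setminus\{k\}$.
* All other $\sigma$ are unchanged.

Each $d_l$ is subadditive on products of unitaries, so summing proves the claim. By Eq. (5), the implementation errors contribute at most $Cn^3\eta_1$ to the local error.

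It remains to bound the residual of Lemma 3. On $A$ it contributes at most $2\eta$. On $k\in A'$, the block of its partner contributes at most $2\eta$. For any other $j$, flipping $Z_k$ preserves $\mathrm{sgn}\,h_j$, so that block contributes at most $\min\{2\eta,2nW_{jk}\}$. The sum of these terms is at most

$$
2\eta^{1-p}n^p\sum_jW_{jk}^p\le2\varepsilon^2n^p .
$$

*Completing Theorem 1.* A full layer consists of a bounded number of these stages and of one-qubit layers. Their ideal actions keep a one-qubit observable within its own pair, where it is a bounded combination of products of two one-qubit Pauli operators. Local errors therefore add up to a constant factor, and the total is at most $C\varepsilon^{-O(\gamma)}(\varepsilon^2+\zeta)$.

Choosing $\zeta=\varepsilon^{1+O(\gamma)}$ makes this $O(\varepsilon)$. The duration is at most $C\varepsilon^{-O(\gamma)}\zeta^{-p/(1-p)-\gamma}$, and the amplitude is $C\tau^{-2}=O(\log^{2/p}(1/\varepsilon))$. Rescaling $\gamma$ and $\varepsilon$ proves Theorem 1. ∎

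### Lower bounds

*Proof of Theorem 2.* Start from the device with $H_0=0$ and $\alpha_j=1$. Its propagator $U_0$ is a product of one-qubit unitaries, and each Heisenberg operator $Z_k(t)$ is a unit Bloch vector moving at speed at most $\Omega$.

Use the norm $\|v\|^2=T^{-1}\int_0^Tv^2dt$ on real functions. For each of the $M$ qubits, choose a Pauli axis $\sigma_k$ along which the component $v_k(t)$ of $Z_k(t)$ has $\|v_k\|^2\ge1/3$.

We first show that one of these functions is nearly a small combination of the others, by a ridge leverage argument [21]. Let $n=\lceil20\,\Omega T\rceil=M/400$. Each $v_k$ lies within $1/20$ of the $n$-dimensional space of step functions on equal intervals. The eigenvalues of the Gram matrix $\Gamma$ beyond the largest $n$ therefore sum to at most $M/400$. Hence

$$
\mathrm{tr}\,[\Gamma(\Gamma+1)^{-1}]\le M/200,
$$

and some $j$ has $[(\Gamma+1)^{-1}]_{jj}\ge199/200$.

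Let $y$ be column $j$ of $(\Gamma+1)^{-1}$, normalised so that $y_j=1$. Then $y^T(\Gamma+1)y\le200/199$. With $c_k=-y_k$ and $f=\sum_{k\ne j}c_kv_k$, this reads

$$
\|v_j-f\|^2+\sum_{k\ne j}c_k^2\le1/199 .
$$

In particular, $\langle f,v_j\rangle\ge1/4$ and $\|f\|\le15/14$.

Now switch on $J_{jk}=x|c_k|$, where $xT=\min\{WT,1/5\}$. This device is admissible. Write its propagator as $U_0R$, where $R$ is generated by

$$
E(t)=xZ_j(t)\sum_{k\ne j}|c_k|Z_k(t).
$$

Let $\psi_\pm$ be product states with $\sigma_k=\mathrm{sgn}\,c_k$ for $k\ne j$ and $\sigma_j=\pm1$. Choose them so that $\psi_-=\sigma\psi_+$ for a Pauli operator $\sigma$ on $j$. Then

$$
\langle\psi_\pm|E(t)|\psi_\pm\rangle=\pm xv_j(t)f(t),\qquad\|E(t)\psi_\pm\|^2\le x^2\big(f(t)^2+1/199\big).
$$

Two applications of Duhamel's formula give

$$
R=I-i\int E(t)\,dt-\iint_{t'<t}E(t)R(t,t')E(t')\,dt'dt .
$$

The expectation of the last term has modulus at most $\frac12(\int\|E\psi_\pm\|dt)^2\le0.6(xT)^2$. Therefore

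$$
\|[\sigma,R]\|\ge\big|\langle\psi_+|R|\psi_+\rangle-\langle\psi_-|R|\psi_-\rangle\big|\ge\tfrac12xT-1.2(xT)^2\ge\tfrac14xT .
$$

The two devices thus differ by at least $xT/4$ on the one-qubit observable $U_0\sigma U_0^\dagger$. One of them has local error at least $xT/8$. ∎

*Proof of Proposition 3.* The argument is an operator version of the Welch bound [22]. Let $\langle\cdot\rangle$ be the normalised trace, and let $Z_j(t)$ evolve under the full dynamics of the given device. Since $H_0$ commutes with $Z_j$, we have $\|\dot Z_j\|\le\Omega'$. Hence $\langle Z_j(t')Z_j(t)\rangle\ge1/2$ for $|t-t'|\le1/\Omega'$.

Put $G_{jk}=\int Z_j(t)Z_k(t)\,dt$ and $B=\sum_jZ_j(t')Z_j(t)$, summing over the $M$ qubits. Then

$$
\sum_{j,k}\langle G_{jk}^2\rangle=\iint\langle BB^\dagger\rangle\,dt\,dt'\ge\iint|\langle B\rangle|^2\,dt\,dt'\ge\frac{M^2T}{4\Omega'} .
$$

The terms with $j=k$ sum to $MT^2$, which is at most half of this. So some pair $j\ne k$ has $\langle G_{jk}^2\rangle\ge T/8\Omega'$.

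Changing $J_{jk}$ by $x$ gives $U^\dagger U'=I-ixG_{jk}$, up to a remainder of norm at most $x^2T^2/2$. Since $G_{jk}$ is traceless,

$$
\sqrt{1-F}\ge x\sqrt{T/8\Omega'}-x^2T^2/2 .
$$

Taking $x=\min\{W,(8\Omega'T^3)^{-1/2}\}$ proves the claim. ∎
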